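\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm, cite}
\usepackage[top=0.8in, bottom=1in, left=1.1in, right=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}

\title{Sharp Well-posedness of the Non-homogeneous Boundary-Value Problem for the Sixth Order Boussinesq Equation in a Quarter Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the regularity threshold of the initial-boundary-value problem
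\[
\begin{cases}
u_{tt}-u_{xx}+\beta u_{xxxx}-u_{xxxxxx}+(u^2)_{xx}=0,\quad x,t\in\R^+,\\
u(x,0)=\varphi(x),\ u_t(x,0)=\psi(x),\\
u(0,t)=h_1(t),\ u_{xx}(0,t)=h_2(t),\ u_{xxxx}(0,t)=h_3(t),
\end{cases}
\]
with $\beta=\pm1$ and data in $H^s\times H^{s-3}\times H^{\frac{s+1}3}\times H^{\frac{s-1}3}\times H^{\frac{s-3}3}$. Local analytic well-posedness, previously known for $s>-\frac34$, holds down to and including $s=-1$. The solution is unique among all weak solutions bounded in $H^{-1}(\R^+)$. For $s<-1$ there is norm inflation at every datum, and none of the five exponents can be lowered on its own. The Cauchy problem on the line has the same threshold.
\end{abstract}

\section{Introduction}

This article concerns the initial-boundary-value problem (IBVP) for the sixth order Boussinesq equation (SOBE) in the quarter plane,
\begin{equation}\label{sobe}
\begin{cases}
u_{tt}-u_{xx}+\beta u_{xxxx}-u_{xxxxxx}+(u^2)_{xx}=0,\quad x,t\in\R^+,\\
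u(x,0)=\varphi(x),\ u_t(x,0)=\psi(x),\\
u(0,t)=h_1(t),\ u_{xx}(0,t)=h_2(t),\ u_{xxxx}(0,t)=h_3(t),
\end{cases}
\end{equation}
where $\beta=\pm1$ and $u$ is real. Christov, Maugin and Velarde \cite{CMV} proposed the equation as a linearly well-posed substitute for Boussinesq's shallow water model. It also describes waves in elastic crystals \cite{Mau}.

For the initial value problem (IVP) on $\R$, Esfahani, Farah and Wang \cite{EFW} obtained local well-posedness in $L^2$ and $H^1$ from Strichartz estimates. Bourgain spaces then gave $H^s$ with $s>-\frac12$ (Esfahani and Farah \cite{EF}) and $s>-\frac34$ (Esfahani and Wang \cite{EW}). In the other direction, the flow map is not $C^2$ when $s<-3$ \cite{EF}.

The theory of the IBVP builds on the methods of Bona, Sun and Zhang \cite{BSZ1,BSZ2}, Colliander and Kenig \cite{CK} and Holmer \cite{Hol} for the KdV equation. Li, Chen and Zhang treated \eqref{sobe} for nonnegative $s$ in \cite{LCZ1} and reached $s>-\frac12$ in \cite{LCZ2}. The closest work to ours is that of Li, Chen, Yang and Zhang \cite{LCYZ}. They proved local analytic well-posedness for $s>-\frac34$ and $\psi\in\partial_x^2H^{s-1}$, with uniqueness in a modified Bourgain space. To our knowledge $-\frac34$ has remained the best index for both problems; see the review in \cite{XL}. We show that the true threshold is $-1$.

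Some notation is needed to state the results. Put
\[
\A=-\partial_x^2+\beta\partial_x^4-\partial_x^6,\qquad L=\partial_t^2+\A,\qquad
H^r_0=\{f\in H^r(\R):\operatorname{supp}f\subset[0,\infty)\}.
\]
The data $d=(\varphi,\psi,h_1,h_2,h_3)$ are measured in
\[
Y_s=H_0^s\times H_0^{s-3}\times H_0^{\frac{s+1}3}\times H_0^{\frac{s-1}3}\times H_0^{\frac{s-3}3}.
\]
Throughout, $0<T\le1$.

\begin{defi}\label{def}
\begin{itemize}
\item[(i)] We set $\CC^s_T=C([0,T];H^s(\R^+))\cap C^1([0,T];H^{s-3}(\R^+))$. The space $Z_T$ consists of the bounded continuous maps $x\mapsto u(x,\cdot)$ from $[0,\infty)$ to $L^2(0,T)$. The space $U_T$ is defined by the norm $\sup_{y\ge0}\|u\|_{L^2((y,y+1)\times(0,T))}$.
\item[(ii)] A weak solution of \eqref{sobe} on $(0,T)$ is a function $u$, square integrable on $(0,R)\times(0,T)$ for each $R$, such that
\begin{equation}\label{weak}
\begin{split}
&\int_0^T\!\!\int_0^\infty(uL\zeta+u^2\zeta_{xx})\,dx\,dt+\int_0^Th_1^2\,\zeta_x(0,t)\,dt
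=\la\psi,\zeta(\cdot,0)\ra-\la\varphi,\zeta_t(\cdot,0)\ra\\
&\qquad+\la h_1-\beta h_2+h_3,\zeta_x(0,\cdot)\ra+\la h_2-\beta h_1,\partial_x^3\zeta(0,\cdot)\ra+\la h_1,\partial_x^5\zeta(0,\cdot)\ra
\end{split}
\end{equation}
for all $\zeta\in C_c^\infty(\R\times(-\infty,T))$ that are odd in $x$. The linear problem is obtained by deleting the terms with $u^2$ and $h_1^2$.
\end{itemize}
\end{defi}

For smooth solutions, \eqref{weak} is just integration by parts in \eqref{sobe}. As in the solution formulas of \cite{LCYZ}, the data are extended by zero. If $r<\frac12$ and $r+\frac12\notin\mathbb Z$, restriction maps $H^r_0$ onto $H^r(\R^+)$ and so has a bounded right inverse. (This is classical for $|r|<\frac12$, and follows for smaller $r$ by applying powers of $1+\partial_x$.) Thus $Y_s$ accounts for all data in the usual half-line spaces when $-1\le s<\frac12$ and $s\ne-\frac12$. At $s=-\frac12$ the existence of the zero extensions is a hypothesis. In any uniqueness statement the extensions must be counted as part of the data: $\psi=\delta'$ vanishes on $\R^+$, yet generates a nonzero solution.

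Our main result covers the whole range in which no compatibility condition is required.

\begin{thm}\label{main}
There is $c>0$ with the following property. Let $-1\le s<\frac12$, $r>0$ and $0<T\le\min\{1,cr^{-6/5}\}$.
\begin{itemize}
\item[(i)] For every $d\in Y_s$ with $\|d\|_{Y_{-1}}<r$, the IBVP \eqref{sobe} has a weak solution $u\in\CC^s_T\cap Z_T$, and the map $d\mapsto u$ is real analytic. The difference between $u$ and the solution of the linear problem belongs to $C([0,T];L^2(\R^+))$.
\item[(ii)] Any weak solution with the same data that lies in $L^\infty(0,T;H^{-1}(\R^+))$ equals $u$.
\end{itemize}
\end{thm}

The next theorem shows that this is optimal.

\begin{thm}\label{ill}
Let $s<-1$.
\begin{itemize}
\item[(i)] There is $\zeta_0\in C_c^\infty(\R^+)$ with the following property. For every $d\in Y_{-1}$ and $\eps>0$ there are $T<\eps$ and $\varphi_1,\psi_1\in C_c^\infty(\R^+)$ such that the solution $u$ with data $d+(\varphi_1,\psi_1'',0,0,0)$ exists on $[0,T]$ and
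\[
\|\varphi_1\|_{H^s(\R)}+\|\psi_1\|_{H^{s-1}(\R)}<\eps,\qquad \la u(T),\zeta_0\ra>\eps^{-1}.
\]
\item[(ii)] Fix $T$ and any one of the five components of the data. There is a sequence of data tending to $0$ in $Y_s$, with that component in $C_c^\infty(\R^+)$ and the other four zero, whose solutions exist on $[0,T]$ and do not tend to $0$ in $\mathcal D'(\R^+\times(0,T))$.
\end{itemize}
\end{thm}

Since $Y_{-1}$ is dense in $Y_s$, part (i) is norm inflation at every point of $Y_s$. Outside the Sobolev scale we have a criterion which asks for no decay of the data.

\begin{thm}\label{iff}
Let $\varphi,\psi,h_1,h_2,h_3$ be distributions supported in $[0,\infty)$, with $h_1\in L^2_{loc}(\R)$. Then \eqref{sobe} has a weak solution in $U_T$ for some $T$ if and only if the linear problem has one for some $T$. For each $T$, the IBVP \eqref{sobe} has at most one weak solution in $U_T$.
\end{thm}

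Theorems \ref{main}, \ref{ill}(i) and \ref{iff} also hold for the IVP on $\R$, with $H^s(\R)\times H^{s-3}(\R)$ in place of $Y_s$. The proofs are the same once the reflections, the boundary terms and the cut-off $\vartheta$ below are omitted.

We use no Bourgain spaces. Two ingredients take their place.

The first is a linear estimate: the Duhamel operator maps uniformly locally integrable functions into $L^\infty_xL^2_t$ (Proposition \ref{duh}). It combines the smoothing and maximal function estimates of Kenig, Ponce and Vega \cite{KPV1,KPV2} with the fact that a wave of frequency $N$ travels a distance $O(N^2)$ in unit time. Localization at this frequency-dependent scale appears in \cite{MMT,Zhao}. For the KdV equation, local smoothing gives a meaning to $u^2$ in $H^{-1}$ in the work of Buckmaster and Koch \cite{BK} and Killip and Vi\c san \cite{KV}. To return to $H^s$ we compute the first Picard iterate explicitly, in the spirit of the normal form in \cite{OS}.

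The second is an a priori local smoothing estimate for arbitrary weak solutions (Proposition \ref{apriori}). It rests on a localized momentum identity of the type introduced by Kato \cite{Kato}. Ouyang \cite{Ou} recently obtained local smoothing for a uniqueness class of KdV solutions by using complete integrability, which plays no role here.

The ill-posedness is caused by a transfer from high to low frequencies in the second iterate, as in the work of Bejenaru and Tao \cite{BT} and Kishimoto \cite{Kis}.

Section 2 collects estimates for free waves. Section 3 treats the linear problems, and Section 4 the bilinear estimate. Theorems \ref{iff} and \ref{main}(i) are proved in Section 5, Theorem \ref{main}(ii) in Section 6, and Theorem \ref{ill} in Section 7.

\section{Preliminary}

Write $\la x\ra=\sqrt{1+x^2}$, $D=-i\partial_x$ and $Q_n=[n,n+1]\times[0,1]$. Functions on $\R^+$ are extended by zero, and $f^o(x)=f(x)-f(-x)$. Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Fix also a smooth $\vartheta$ that equals $0$ for $x\le3$ and $1$ for $x\ge4$. For dyadic $N$ let $P_{\le N}=\chi(D/N)$ and $P_N=P_{\le N}-P_{\le N/2}$.

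We will rescale as in \cite{LCYZ}, so we include a parameter $0<\alpha\le1$ and set
\[
\phi(\xi)=\xi\sqrt{\xi^4+\alpha\beta\xi^2+\alpha^2},\qquad S(t)=\frac{\sin(t\phi(D))}{\phi(D)}.
\]
The constants in this section and in Lemma \ref{dual} are independent of $\alpha$. Elsewhere $\alpha=1$ unless we say otherwise, so that $\A=\phi(D)^2$ and $|\phi(\xi)|\sim|\xi|\la\xi\ra^2$. Fix a dyadic $N_*\ge2$ so large that
\begin{equation}\label{phase}
\phi'(\xi)\ge\tfrac52\xi^2,\qquad|\phi''(\xi)|\ge|\xi|,\qquad|\phi^{(j)}(\xi)|\le C_j|\xi|^{3-j}\qquad(|\xi|\ge N_*).
\end{equation}
The symbol of $S(t)$ is an entire function of the polynomial $\phi^2$. Hence the kernels of $P_{\le N_*}\partial_x^j\partial_t^kS(t)$ are $O(\la x\ra^{-2})$ for $|t|\le1$. Also, $S(t)$ preserves the Schwartz class $\mathcal S$.

For $N>N_*$, an \emph{$N$-symbol} is a function $b$ supported in $N/2\le|\xi|\le2N$ with $|b^{(j)}|\le C_jN^{-j}$ for all $j$. Its kernels are
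\[
k^\pm(x,t)=\int_\R e^{i(x\xi\mp t\phi(\xi))}b(\xi)\,d\xi .
\]
If $\pm xt\le0$ or $|x|\ge C_0N^2|t|$, with $C_0$ large, the phase has derivative of size $|x|+N^2|t|$. Repeated integration by parts then gives
\begin{equation}\label{nonstat}
|k^\pm(x,t)|\lesssim N(1+N|x|+N^3|t|)^{-10}\qquad\text{if }\pm xt\le0\text{ or }|x|\ge C_0N^2|t|.
\end{equation}
The following estimates are those of \cite{KPV1} for our phase.

\begin{lem}\label{free}
If $\widehat f$ is supported in $|\xi|\ge N_*$, then $x\mapsto e^{\pm it\phi(D)}f(x)$ is continuous into $L^2_t(\R)$ and
\begin{equation}\label{kato}
\|e^{\pm it\phi(D)}f\|_{L^\infty_xL^2_t}\lesssim\|f\|_{H^{-1}}.
\end{equation}
If $b$ is an $N$-symbol and $w=b(D)e^{\pm it\phi(D)}f$, then
\begin{equation}\label{max}
\Big(\sum_n\|w\|^2_{L^\infty(Q_n)}\Big)^{\frac12}\lesssim N^{\frac34}\|f\|_{L^2},\qquad
\|w\|_{L^2(0,1;L^\infty(\R))}\lesssim N^{-\frac14}\|f\|_{L^2}.
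\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from the substitution $\tau=\phi(\xi)$ and Plancherel's theorem. Van der Corput's lemma gives $|k^\pm|\lesssim(N|t|)^{-1/2}$. Together with \eqref{nonstat}, this yields $|k^\pm|\lesssim\min\{N,(N/|x|)^{1/2}\}$. Using the latter bound for $|x|\le C_0N^2$ and \eqref{nonstat} elsewhere, we find
\[
\sum_n\sup_{|x-n|\le1,\,|t|\le1}|k^\pm|\lesssim N^{\frac32},\qquad\int_{-1}^1\sup_x|k^\pm|\,dt\lesssim N^{-\frac12}.
\]
Apply these bounds with $|b|^2$ in place of $b$. The $TT^*$ argument and Young's inequality give \eqref{max}.
\end{proof}

\section{Linear problems}

We first convert \eqref{sobe} into an integral equation, and then estimate the operators in it.

\subsection{Linear Representations}

For $F$ with $\la x\ra^{-k}F\in L^1(\R\times(0,T))$ for some $k$, and for $f\in L^1(0,T)$, define in $C([0,T];\mathcal S')$
\[
\I_jF(t)=-\int_0^tS(t-t')\partial_x^jF(t')\,dt',\qquad\I=\I_2,\qquad
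\K_0f(t)=2\int_0^tf(t')\,S(t-t')\delta'\,dt'.
\]
For $F$ given on $\R^+\times(0,T)$ put $\K F=(\I F)^o$.

\begin{pro}\label{rep}
Let the data be as in Theorem \ref{iff}, and let $\la x\ra^{-k}u,\ \la x\ra^{-k}z\in L^2(\R^+\times(0,T))$ for some $k$. Any two of the following statements imply the third: $u$ is a weak solution of \eqref{sobe}; $z$ is a weak solution of the linear problem;
\begin{equation}\label{inteq}
u^o=z^o+\K_0(h_1^2)+\K(u^2).
\end{equation}
The linear problem has at most one solution $z$ of this growth.
\end{pro}

\begin{proof}
The difference of the two weak formulations is
\begin{equation}\label{diff}
\int_0^T\!\!\int_0^\infty\big((u-z)L\zeta+u^2\zeta_{xx}\big)\,dx\,dt+\int_0^Th_1^2\zeta_x(0,t)\,dt=0.
\end{equation}
Pairing \eqref{inteq} with $L\zeta$ gives \eqref{diff}. Conversely, \eqref{diff} extends by truncation to smooth odd $\zeta$ that are Schwartz in $x$ and vanish near $t=T$. For $g\in C_c^\infty(\R\times(0,T))$ odd in $x$, take $\zeta(t)=\int_t^TS(t'-t)g(t')\,dt'$, so that $L\zeta=g$. Then \eqref{diff} is \eqref{inteq} tested against $g$. All terms of \eqref{inteq} are odd, so \eqref{inteq} follows. The same choice of $\zeta$ proves linear uniqueness.
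\end{proof}

The linear problem is solved by the Laplace transform, following \cite{BSZ1,LCZ1,LCYZ}.

\begin{lem}\label{lin}
Let $-1\le s<\frac12$ and $d\in Y_s$. The linear problem has a weak solution $z=W(d)$ on $(0,1)$ with $\|z\|_{\CC^s_1}+\|z\|_{Z_1}\lesssim\|d\|_{Y_s}$. Moreover, for $x>0$,
\[
z=z_0+z_1,\qquad z_0=e^{it\phi(D)}f_++e^{-it\phi(D)}f_-,
\]
where $\widehat f_\pm$ are supported in $|\xi|\ge N_*$ and $\|f_\pm\|_{H^{-1}(\R)}+\|z_1\|_{L^2(\R^+\times(0,1))}\lesssim\|d\|_{Y_{-1}}$.
\end{lem}

\begin{proof}
If all $h_m$ vanish, take $z=\cos(t\phi(D))\varphi^o+S(t)\psi^o$ and let $z_0$ be its part with $|\xi|\ge N_*$. The claims follow from \eqref{kato}.

Now let $\varphi=\psi=0$. Multiplying the $h_m$ by $\chi(t)$ does not change the problem. By density we may therefore assume $h_m\in C_c^\infty(0,3)$. Let $\widetilde h_m$ be their Laplace transforms.

The characteristic equation is $p(\gamma):=\gamma^6-\beta\gamma^4+\gamma^2=\rho^2$. The map $\kappa(\gamma)=\gamma(1-\beta\gamma^{-2}+\gamma^{-4})^{1/6}$ is conformal near infinity, preserves the imaginary axis, and satisfies $\kappa^6=p$. Fix a large $\mu_0\ge N_*$ and let $\Omega=\{\re\rho\ge0,\ |\rho|\ge\phi(\mu_0)\}$. On $\Omega$ we obtain three analytic roots
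\[
\gamma_j(\rho)=\kappa^{-1}\big(-e^{i\pi(j-2)/3}\rho^{1/3}\big),\qquad\re\gamma_j\le0,\qquad j=1,2,3.
\]
Define $c_j(\rho)$ by $\sum_jc_j\gamma_j^{2(m-1)}=\widetilde h_m$ for $m=1,2,3$. As $\rho\to\infty$, the numbers $\gamma_j^2\rho^{-2/3}$ tend to the three cube roots of unity. Hence
\begin{equation}\label{cj}
c_j=\sum_{m=1}^3\big(\tfrac13+o(1)\big)\gamma_j^{-2(m-1)}\widetilde h_m ,
\end{equation}
where the coefficients $\frac13+o(1)$ are bounded on $\Omega$. With $\partial\Omega$ oriented upward, set
\begin{equation}\label{bdr}
z(x,t)=\frac1{2\pi i}\sum_{j=1}^3\int_{\partial\Omega}e^{\rho t+\gamma_j(\rho)x}c_j(\rho)\,d\rho .
\end{equation}
This is a smooth solution of $Lz=0$ with the required boundary values. By Cauchy's theorem it vanishes for $t\le0$. The contour consists of a half circle and two rays.

On the half circle, $|c_j|\lesssim\|d\|_{Y_{-1}}$. Since $p\le0$ on the imaginary axis,
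\[
\re\rho\lesssim\operatorname{dist}(\rho^2,(-\infty,0])\le|p(\gamma_j)-p(i\operatorname{Im}\gamma_j)|\lesssim|\re\gamma_j|.
\]
Thus $\|e^{\gamma_jx}\|_{H^1(\R^+)}\lesssim(\re\rho)^{-1/2}$, which is integrable along the half circle. This part of $z$ is bounded in $C^1([0,1];H^1(\R^+))$, and we put it into $z_1$.

On the rays write $\rho=\pm i\phi(\mu)$. Each term of \eqref{bdr} becomes
\[
\int_{\mu_0}^\infty e^{\pm it\phi(\mu)+\gamma_jx}a(\mu)\,d\mu,\qquad\|\mu^sa\|_{L^2}\lesssim\|d\|_{Y_s},
\]
by \eqref{cj} and Plancherel's theorem. On each ray one root equals $\mp i\mu$. These two terms form a free wave $z_0$ with data in $H^s(\R)$, to which \eqref{kato} applies.

The remaining roots satisfy $\re\gamma_j\le-\mu/2$ and $|\gamma_j|\sim\mu$. The map $a\mapsto\int e^{\gamma_jx}a\,d\mu$ is then bounded from $L^2(\mu^{2\sigma}d\mu)$ to $H^\sigma(\R^+)$ for every $\sigma$. For $\sigma=0$ this is the $L^2$ boundedness of the Laplace transform. For other integers one differentiates, or writes $e^{\gamma_jx}=\partial_x^k(\gamma_j^{-k}e^{\gamma_jx})$, and interpolation gives the rest. This proves the bound in $\CC^s_1$. Finally, the squared $L^2_t$ norm of such a term at $x$ is at most $C\int e^{-\mu x}\mu^{-2}|a|^2d\mu$. So it is bounded in $Z_1\cap L^2(\R^+\times(0,1))$ by $C\|d\|_{Y_{-1}}$, and we put it into $z_1$.
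\end{proof}

\subsection{Linear Estimates}

We begin with the wave emitted backward in time by a point source.

\begin{lem}\label{dual}
Let $k^\pm$ be a kernel of an $N$-symbol, $x\in\R$ and $\|g\|_{L^2(0,1)}\le1$. Then
\[
w(y,t')=\int_{t'}^1k^\pm(x-y,t-t')g(t)\,dt
\]
satisfies
\[
\|w\|_{L^2(0,1;L^\infty(\R))}\lesssim N^{-\frac54},\qquad
\sum_n\Big\la\frac{n-x}{N^2}\Big\ra^2\|w\|_{L^\infty(Q_n)}\lesssim N^{\frac34}.
\]
\end{lem}

\begin{proof}
We trade the cut-off in time for one in space. Write $w=\one_{\pm(x-y)>0}\,w_0+w_1$, where
\[
w_0(y,t')=\int_0^1k^\pm(x-y,t-t')g(t)\,dt=\int_\R e^{i(x-y)\xi\pm it'\phi(\xi)}b(\xi)\widehat g(\pm\phi(\xi))\,d\xi .
\]
Since $\phi'\sim N^2$ on the support of $b$, the function $w_0$ is a wave as in \eqref{max} with $\|f\|_{L^2}\lesssim N^{-1}$. This gives the first bound for $w_0$. By \eqref{max} and the Cauchy--Schwarz inequality, the sum over $|n-x|\le2C_0N^2$ is at most $CN\cdot N^{3/4}\cdot N^{-1}$. For the other $n$, \eqref{nonstat} gives $\|w_0\|_{L^\infty(Q_n)}\lesssim|n-x|^{-10}$.

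The kernel of $w_1$ is $(\one_{t>t'}-\one_{\pm(x-y)>0})k^\pm(x-y,t-t')$. It vanishes unless $\pm(x-y)(t-t')\le0$. By \eqref{nonstat},
\[
|w_1(y,t')|\lesssim N\la x-y\ra^{-5}\int_0^1\la N^3(t-t')\ra^{-5}|g(t)|\,dt .
\]
Hence $|w_1|\lesssim N^{-1/2}\la x-y\ra^{-5}$ and $\|w_1\|_{L^2L^\infty}\lesssim N^{-2}$.
\end{proof}

In the next proposition, and in Section 4, the norms of $\I_jF$ are taken over $x\in\R$.

\begin{pro}\label{duh}
For $F$ on $\R\times(0,T)$, $f$ on $(0,T)$ and $s<\frac12$,
\begin{align}
\|\I F\|_{Z_T}&\lesssim T^{\frac12}\sup_{|J|=T^{1/3}}\|F\|_{L^1(J\times(0,T))}\le T^{\frac56}\|F\|_{L^\infty_xL^1_t},\label{d1}\\
\|\I F\|_{L^2_{x,t}}&\lesssim T^{\frac56}\|F\|_{L^2_xL^1_t},\label{d2}\\
\|\I_jF\|_{\CC^0_T}&\lesssim\|F\|_{L^2_xL^1_t}\quad(0\le j\le2),\label{d3}\\
\|\I_jF\|_{\CC^0_T}&\lesssim\|F\|_{L^1_xL^2_t}\quad(0\le j\le4),\label{d4}\\
\|\I F\|_{\CC^s_T}&\lesssim\|F\|_{L^1_{x,t}},\qquad\|\K_0f\|_{\CC^s_T}+T^{-\frac56}\|\K_0f\|_{Z_T}\lesssim\|f\|_{L^1},\label{d5}
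\end{align}
where $J$ ranges over intervals.
\end{pro}

\begin{proof}
First let $T=1$ and $0<\alpha\le1$. In \eqref{d1}--\eqref{d4} the part $P_{\le N_*}$ is handled by the kernel bound $O(\la x\ra^{-2})$. For $N>N_*$, the operator $NP_N\partial_x^2S(t)$ is a sum of two operators $b(D)e^{\pm it\phi(D)}$ with $N$-symbols $b$. By duality and Lemma \ref{dual},
\[
\sup_x\|P_N\I F(x,\cdot)\|_{L^2(0,1)}\lesssim N^{-\frac14}\sup_n\|F\|_{L^1(Q_n)}.
\]
Each $P_N\I F$ is continuous. Summing over $N$ proves \eqref{d1}.

For $j\le2$, the operators $NP_N\partial_x^jS(t)$ and $NP_N\la D\ra^{-3}\partial_x^jS'(t)$ have the same form. Apply the dual of the first estimate in \eqref{max} to $\one_{(0,t)}F$. This gives
\[
\|P_N\I_jF\|_{\CC^0_1}\lesssim N^{-\frac14}\Big(\sum_n\|F\|^2_{L^1(Q_n)}\Big)^{\frac12}\le N^{-\frac14}\|F\|_{L^2_xL^1_t},
\]
and \eqref{d3} and \eqref{d2} follow. Likewise, \eqref{d4} follows from the dual of \eqref{kato}. Continuity in time holds by density.

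For general $T$, put $\lambda=T^{1/3}$ and $F^\lambda(x,t)=F(\lambda x,\lambda^3t)$. Then $(\I F)^\lambda=\lambda^4\I^{(\alpha)}F^\lambda$, where $\I^{(\alpha)}$ is the operator with $\alpha=\lambda^2$. This produces the powers of $T$ in \eqref{d1} and \eqref{d2}.

Finally, \eqref{d5} is read off from the Fourier transform in $x$, using
\[
\frac{\xi^2}{|\phi|}\lesssim\la\xi\ra^{-1},\qquad\frac{|\xi|}{|\phi|}\lesssim\la\xi\ra^{-2},\qquad
\int_\R\Big|\frac{\xi\sin t\phi}{\phi}\Big|\,d\xi\lesssim\int_\R\min\{t|\xi|,\xi^{-2}\}\,d\xi\lesssim t^{\frac13}.\qedhere
\]
\end{proof}

\section{Bilinear estimate}

Estimate \eqref{d1} is enough to construct a solution, but it carries no decay in $x$. The decay comes from the following bound, which is needed only for linear solutions.

\begin{thm}\label{bil}
If $d\in Y_{-1}$ and $z=W(d)$, then $\|\K(z^2)\|_{\CC^0_1}\lesssim\|d\|_{Y_{-1}}^2$.
\end{thm}

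\begin{proof}
Let $\|d\|_{Y_{-1}}=1$. With the notation of Lemma \ref{lin},
\[
\one_{x>0}z^2=\vartheta z_0^2+(\one_{x>0}-\vartheta)z_0^2+\one_{x>0}(z+z_0)z_1 .
\]
The last two terms are bounded in $L^2_xL^1_t$, so \eqref{d3} applies to them. It remains to bound $\I(\vartheta z_0^2)$. By \eqref{kato}, \eqref{d1}, polarization and density, we may assume $\widehat f_\pm\in C_c^\infty$.

We first estimate $\Phi=\I(z_0^2)$. If $|\xi_1|,|\xi_2|\ge N_*$ and $\xi=\xi_1+\xi_2$, then for every choice of signs
\begin{equation}\label{res}
|\phi(\xi)\pm\phi(\xi_1)\pm\phi(\xi_2)|\ge\tfrac12|\xi\xi_1\xi_2|.
\end{equation}
Indeed, the numbers $|\xi|,|\xi_1|,|\xi_2|$ can be ordered as $p\le q\le p+q$, with $q\ge N_*$. By \eqref{phase} and $\phi(p)\le p(1+p^2)$, the left side of \eqref{res} is at least
\[
\phi(p+q)-\phi(q)-\phi(p)\ge\tfrac52pq^2-\tfrac32pq^2\ge\tfrac12pq(p+q).
\]
Put $a=|\widehat f_+|+|\widehat f_-|$. Carrying out the time integration in $\Phi$ and using \eqref{res}, we get
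\[
|\phi(\xi)\widehat\Phi(\xi,t)|+|\partial_t\widehat\Phi(\xi,t)|\lesssim\xi^2\int\frac{a(\xi_1)a(\xi-\xi_1)}{|\xi\,\xi_1(\xi-\xi_1)|}\,d\xi_1\lesssim|\xi| .
\]
Thus $|\widehat\Phi|\lesssim\la\xi\ra^{-2}$, and $\|\Phi(t)\|_{H^1}+\|\Phi_t(t)\|_{H^{-3}}\lesssim1$.

Next, $\vartheta\Phi-\I(\vartheta z_0^2)$ has zero Cauchy data and
\[
L\big(\vartheta\Phi-\I(\vartheta z_0^2)\big)=[\A,\vartheta]\Phi+2(\vartheta'z_0^2)_x-\vartheta''z_0^2 .
\]
The commutator is a linear combination of terms $\partial_x^j(\vartheta^{(k)}\partial_x^l\Phi)$ with $j\le4$, $k\ge1$ and $l\le1$. Each $\vartheta^{(k)}\partial_x^l\Phi$ is bounded in $L^1_xL^2_t$, so \eqref{d4} applies. The other two terms are covered by \eqref{d3}. Hence $\vartheta\Phi-\I(\vartheta z_0^2)$ is bounded in $\CC^0_1$, and so is $\I(\vartheta z_0^2)$.
\end{proof}

\section{Local Well-posedness}

\begin{proof}[Proof of Theorem \ref{iff}]
By \eqref{d1},
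\begin{equation}\label{uloc}
\|\K(uv)\|_{U_T}\le\|\K(uv)\|_{Z_T}\lesssim T^{\frac12}\|u\|_{U_T}\|v\|_{U_T}.
\end{equation}
If $u\in U_T$ solves \eqref{sobe}, then $z=u-\K_0(h_1^2)-\K(u^2)$ lies in $U_T$. By Proposition \ref{rep} it solves the linear problem. Conversely, given a linear solution $z\in U_T$, estimate \eqref{uloc} lets us solve \eqref{inteq} by contraction in $U_{T'}$ for small $T'$.

Let $u_1,u_2\in U_T$ be two solutions. By Proposition \ref{rep}, $w=u_1-u_2$ satisfies $w=\K((u_1+u_2)w)$. Suppose that $w=0$ for $t<t_0$. Applying \eqref{uloc} on $(t_0,t_0+\tau)$ shows that $w=0$ there, provided $\tau^{1/2}\|u_1+u_2\|_{U_T}$ is small. Finitely many steps give $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $z=W(d)$ and $u=z+v$. Equation \eqref{inteq} reads
\[
v=\Gamma(v):=v_0+\K\big((2z+v)v\big),\qquad v_0=\K_0(h_1^2)+\K(z^2).
\]
We work in $E=Z_T\cap L^2(\R^+\times(0,T))$ with the norm $\|v\|_E=\|v\|_{Z_T}+T^{5/6}\|v\|_{L^2}$. Lemma \ref{lin}, Proposition \ref{duh} and Theorem \ref{bil} give
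\[
\|z\|_{Z_T}\le C_1r,\qquad\|v_0\|_E\le C_1T^{\frac56}r^2,\qquad\|\K(wv)\|_E\le C_1T^{\frac56}\|w\|_{Z_T}\|v\|_E .
\]
If $c$ is small, then so is $T^{5/6}r$, and $\Gamma$ is a contraction of the ball
\begin{equation}\label{ball}
\|v\|_E\le2C_1T^{\frac56}r^2 .
\end{equation}
Since $\Gamma$ is a continuous polynomial in $(d,v)\in Y_{-1}\times E$, the implicit function theorem shows that the fixed point is analytic in $d$.

By \eqref{d3}, \eqref{d5} and Theorem \ref{bil}, $\Gamma$ is also a continuous polynomial with values in $\CC^0_T$. So $v=\Gamma(v)$ is analytic with values in $\CC^0_T$, which settles the case $s\le0$. If $0<s<\frac12$, then $u^2\in L^1_{x,t}$ by the case $s=0$. The conclusion then follows from \eqref{inteq} and \eqref{d5}.
\end{proof}

The solution attains its data in the sense of traces. For the initial data this is immediate from \eqref{weak}. For the boundary data, let $\eta\in C_c^\infty(0,T)$, $V=\int u\eta\,dt$ and $V_1=\int u^2\eta\,dt$. Both are continuous on $[0,\infty)$, and $(V-\beta V''+V''''-V_1)''=\int u\eta''\,dt$. Hence $V\in C^4([0,\infty))$. Integrating by parts in \eqref{weak} gives
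\[
V(0)=\la h_1,\eta\ra,\qquad V''(0)=\la h_2,\eta\ra,\qquad V''''(0)-V_1(0)=\la h_3-h_1^2,\eta\ra .
\]
The first identity says that $u(0,\cdot)=h_1$. The third therefore reduces to $V''''(0)=\la h_3,\eta\ra$.

\section{Unconditional Uniqueness}

Theorem \ref{main}(ii) follows from Theorem \ref{iff} and the next proposition.

\begin{pro}\label{apriori}
Let $d\in Y_{-1}$ and let $u\in L^\infty(0,T;H^{-1}(\R^+))$ be a weak solution of \eqref{sobe}. Then $u\in U_{T'}$ for every $T'<T$.
\end{pro}

In this section constants may depend on $u$, $d$ and $T$. Let $F=u^2$ on $\R^+\times(0,T)$ and $F=0$ elsewhere. For $t>0$, let $\bar u(t)\in H^{-1}(\R)$ be the image of $u(t)$ under a bounded linear extension operator. For $-1<t\le0$, let $\bar u(t)=\cos(t\phi(D))\varphi+S(t)\psi$. Then $\bar u$ is bounded in $H^{-1}(\R)$, and by \eqref{weak}
\begin{equation}\label{eqn}
\bar u_{tt}=-\A\bar u-F_{xx}\qquad\text{in }\R^+\times(-1,T).
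\end{equation}
In particular $\bar u\in W^{2,1}(-1,T;H^{-7}_{loc}(\R^+))$, with Cauchy data $(\varphi,\psi)$ at $t=0$.

Pair \eqref{eqn} with $(T-t)\chi(x-y)$ and integrate over $0<t<T$. This shows that $y\mapsto\iint(T-t)\chi(x-y)F$ has a bounded second derivative on $y>2$. Therefore
\begin{equation}\label{crude}
\int_0^T\!\!\int_{|x-y|\le1}(T-t)F\,dx\,dt\lesssim\la y\ra^2 .
\end{equation}
We improve this with a momentum identity. For a dyadic $\Lambda\ge1$ put
\[
[a](x,t)=\sum_{j=0}^8\Lambda^{-j}\sup_{|y-x|\le1}|\partial_x^ja(y,t)| .
\]

\begin{lem}\label{flux}
Let $a:[0,\infty)\to\mathcal S(\R)$ be continuous, piecewise $C^1$, and zero for $t\ge T$. Then, uniformly in $a$ and $\Lambda$,
\[
\Big|\iint a_xF\Big|\lesssim\|a_x\|_{L^\infty}+\big\|\Lambda^2[a]+\Lambda^2[a_x]+[a_t]\big\|_{L^2_tL^\infty_x}
+\Lambda^{-\frac32}\iint F\Big([a]+\int_t^{t+\Lambda^{-3}}[a_t](x,t')\,dt'\Big)dx\,dt .
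\]
\end{lem}

\begin{proof}
Note that $\|[a]\|_{L^\infty}\lesssim\|[a_t]\|_{L^2_tL^\infty_x}$. As $F$ is integrable on $x<4$, the part $(1-\vartheta)a$ contributes at most $C(\|a\|_{L^\infty}+\|a_x\|_{L^\infty})$. Replacing $a$ by $\vartheta\chi(x/R)a$ increases the right side by at most a constant factor, and \eqref{crude} allows $R\to\infty$. So we may assume that $a$ has compact support in $x\ge3$.

\medskip\noindent\textbf{Step 1. The multiplier.}
Choose an even $\theta\in C_c^\infty(-1,1)$ with $\int\theta=1$ and $\int x^2\theta=\int x^4\theta=0$, and let $\theta_M=M\theta(M\cdot)$. Then $\theta_2-\theta_1=G_1^{(5)}$ for an odd $G_1\in C_c^\infty(-1,1)$. For dyadic $M\ge\Lambda$ set
\[
G_M=M^{-4}G_1(M\cdot),\qquad B_{a,M}f=a\,(G_M*f)+G_M*(af).
\]
The kernel $(a(x)+a(y))G_M(x-y)$ of $B_{a,M}$ is smooth, antisymmetric and compactly supported in $(2,\infty)^2$.

Let $c_M(f)=M\|(M^2-\partial_x^2)^{-1}f\|_{L^2}$. Plancherel's theorem gives $\sum_Mc_M(f)^2\lesssim\|f\|_{H^{-1}}^2$ and $\|\partial_x^kG_M*f\|_{L^2}\lesssim M^{k-4}c_M(f)$. By duality and the Leibniz rule, $c_M(af)\lesssim c_M(f)\sup_x[a]$. Consequently
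\begin{equation}\label{B1}
\|\partial_x^kB_{a,M}f\|_{L^2}\lesssim M^{k-4}c_M(f)\sup_x[a],\qquad0\le k\le8.
\end{equation}
Taking the $H^1_y$ norm of the second $x$-derivative of the kernel, we also get
\begin{equation}\label{B2}
|\partial_x^2B_{a,M}f(x)|\lesssim M^{-\frac32}[a](x)\,\|f\|_{H^{-1}}.
\end{equation}
To sum over $M$ we use the inequality
\begin{equation}\label{orth}
\Big\|\sum_Mf_M\Big\|^2_{H^k}\lesssim\sum_M\big(M^{2k}\|f_M\|_{L^2}^2+M^{-2}\|\partial_x^{k+1}f_M\|_{L^2}^2\big),\qquad k\ge1,
\end{equation}
which is the Cauchy--Schwarz inequality on the Fourier side.

Let $G$ and $B_a$ be the sums of $G_M$ and $B_{a,M}$ over $\Lambda\le M<\Lambda'$, and let $V=G*\bar u$. By antisymmetry, $\la\bar u_t,B_a\bar u_t\ra=0$ and $\la\A\bar u,B_a\bar u\ra=\la\bar u,[\A,a]V\ra$. Differentiating $\la\bar u_t,B_a\bar u\ra$ in time and using \eqref{eqn}, we obtain
\begin{equation}\label{mom}
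\int_0^T\la\bar u,[\A,a]V\ra\,dt=\la\psi,B_{a(0)}\varphi\ra-\iint F\,\partial_x^2B_a\bar u+\int_0^T\la\bar u_t,B_{a_t}\bar u\ra\,dt .
\end{equation}

\medskip\noindent\textbf{Step 2. The right side of \eqref{mom}.}
By \eqref{B1} and \eqref{orth} with $k=4$, the first term is $O(\|[a]\|_{L^\infty})$. By \eqref{B2}, the second is $O(\Lambda^{-3/2}\iint F[a])$.

No bound on $\bar u_t$ has been assumed, so we eliminate it from the third term. Let $\Psi_M=B_{a_t,M}\bar u$ for $0<t<T$, and $\Psi_M=0$ otherwise. Taylor's formula gives
\[
\bar u_t(t)=M^3\big(\bar u(t)-\bar u(t-M^{-3})\big)+\int_0^{M^{-3}}(1-M^3\sigma)\,\bar u_{tt}(t-\sigma)\,d\sigma .
\]
Combined with \eqref{eqn}, this yields
\[
\int_0^T\la\bar u_t,\Psi_M\ra\,dt=\int_{-1}^T\la\bar u,f_M\ra\,dt-\iint F(x,t)\int_0^{M^{-3}}(1-M^3\sigma)\,\partial_x^2\Psi_M(x,t+\sigma)\,d\sigma\,dx\,dt,
\]
where
\[
f_M(t)=M^3\big(\Psi_M(t)-\Psi_M(t+M^{-3})\big)-\int_0^{M^{-3}}(1-M^3\sigma)\,\A\Psi_M(t+\sigma)\,d\sigma .
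\]
By \eqref{B2}, the terms containing $F$ sum to at most a constant times the last term in the lemma. By \eqref{B1},
\[
\|\partial_x^kf_M\|_{L^2_{x,t}}\lesssim M^{k-1}\big\|c_M(\bar u(t))\sup_x[a_t]\big\|_{L^2_t},\qquad k=0,2.
\]
So \eqref{orth} with $k=1$ gives $\|\sum_Mf_M\|_{L^2_tH^1}\lesssim\|[a_t]\|_{L^2_tL^\infty_x}$. Thus the right side of \eqref{mom} obeys the claimed bound, uniformly in $\Lambda'$.

\medskip\noindent\textbf{Step 3. The left side of \eqref{mom}.}
We have $G^{(5)}=\theta_{\Lambda'}-\theta_\Lambda$ and $\sum_{M\ge\Lambda}|\widehat G_M|\lesssim(\Lambda+|\xi|)^{-5}$. Since $u$ is square integrable near the support of $a$, we may let $\Lambda'\to\infty$ on the left side. The limit, still called $V$, satisfies
\[
\partial_x^5V=\bar u-\theta_\Lambda*\bar u,\qquad\|\partial_x^kV(t)\|_{L^2}\lesssim\Lambda^{k-4}\quad(0\le k\le4).
\]
Also $\|\theta_\Lambda*\bar u(t)\|_{H^k}\lesssim\Lambda^{k+1}$ for $k=0,1$. Now
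\[
[\A,a]V=-6a_x\partial_x^5V-15a_{xx}\partial_x^4V+\sum c_{jk}\,\partial_x^ja\,\partial_x^kV,
\]
where the sum is over $j\ge1$, $k\le3$, $j+k\le6$. The sum and the function $a_x(\theta_\Lambda*\bar u)$ both have $H^1$ norm $O(\Lambda^2\sup_x[a_x])$. Moreover,
\[
\int a_{xx}u\,\partial_x^4V\,dx=\int a_{xx}(\theta_\Lambda*\bar u)\,\partial_x^4V\,dx-\frac12\int a_{xxx}(\partial_x^4V)^2dx=O\big(\Lambda^2\sup_x[a_x]\big).
\]
Hence the left side of \eqref{mom} tends to $-6\iint a_xF+O(\Lambda^2\|[a_x]\|_{L^1_tL^\infty_x})$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Fix $x_0\ge2$ and let $e(t)=1+\int_0^t\int_{|x-x_0|\le2}F$. We bound $e(T')$ independently of $x_0$. Let $0<T_1<T_2\le T$ and $\tau=T_2-T_1$.

\medskip\noindent\textbf{Step 1. Growth away from $x_0$.}
For $R\ge3$ define
\[
m(R)=\sup_{|y-x_0|\le R}\int_0^{T_2}\!\!\int_{|x-y|\le1}(T_2-t)F\,dx\,dt.
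\]
For $|y-x_0|\le R$, apply Lemma \ref{flux} to
\[
a=(T_2-t)_+\int_{-\infty}^x\big(\chi(x'-y)-\chi(x'-x_0)\big)\,dx'.
\]
Both $[a]$ and $\int_t^\infty[a_t]\,dt'$ are at most $C(T_2-t)_+\one_{|x-x_0|\le2R}$. Hence
\[
m(R)\le e(T_2)+C\Lambda^2+C\Lambda^{-\frac32}R\,m(2R).
\]
Choose $\Lambda\sim R^{2/3}$ with $C\Lambda^{-3/2}R\le\frac18$, and iterate. By \eqref{crude}, $8^{-k}m(2^kR)\to0$. We conclude that $m(R)\lesssim e(T_2)+R^{4/3}$, and so
\begin{equation}\label{growth}
\int_0^{T_1}\!\!\int_n^{n+1}F\,dx\,dt\lesssim\tau^{-1}\big(e(T_2)+|n-x_0|^{\frac43}\big).
\end{equation}

\medskip\noindent\textbf{Step 2. One frequency.}
Let $N>N_*$ and $\big||x|-x_0\big|\le2$. Let $g$ be supported in $(0,T_1)$ with $\|g\|_{L^2}\le1$. Then
\[
\int P_N\I F(x,t)g(t)\,dt=\iint a_yF\,dy\,dt',\qquad a(y,t')=\int_{t'}^1[\partial_xP_NS(t-t')\delta](x-y)\,g(t)\,dt,
\]
and $a=0$ for $t'\ge T_1$. Since $S(0)=0$, each of $N^2a$, $Na_y$ and $N^{-1}a_{t'}$ is a sum of two functions as in Lemma \ref{dual}. The same holds after applying powers of $N^{-1}\partial_y$.

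Apply Lemma \ref{flux} with $\Lambda=N$. By Lemma \ref{dual}, the first two terms are $O(N^{-1/4})$, and
\[
\sum_n\Big\la\frac{n-x}{N^2}\Big\ra^2\sup_{Q_n}\big([a]+N^{-3}[a_{t'}]\big)\lesssim N^{-\frac54}.
\]
For $n\ge0$ we have $|n-x_0|\le|n-x|+2$. By \eqref{growth}, the last term in Lemma \ref{flux} is therefore at most $C\tau^{-1}N^{-11/4}(e(T_2)+N^{8/3})$. Consequently
\begin{equation}\label{onefreq}
\sup_{|x-x_0|\le2}\|P_N\K F(x,\cdot)\|_{L^2(0,T_1)}\lesssim\tau^{-1}\big(N^{-\frac1{12}}+N^{-\frac{11}4}e(T_2)\big).
\end{equation}

\medskip\noindent\textbf{Step 3. Conclusion.}
By \eqref{crude}, Proposition \ref{rep} applies on $(0,T_1)$. For dyadic $N_0\ge N_*$ it gives
\[
u^o=P_{\le N_0}u^o+(1-P_{\le N_0})\big(W(d)^o+\K_0(h_1^2)\big)+\sum_{N>N_0}P_N\K F .
\]
Since $u^o=(\vartheta u)^o+((1-\vartheta)u)^o\in L^2(0,T;H^{-1}(\R))$, the first term is $O(N_0)$ in $L^2_{x,t}$. The second is bounded in $L^\infty_xL^2_t$. With \eqref{onefreq} we get
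\[
e(T_1)^{\frac12}\lesssim N_0+\tau^{-1}\big(1+N_0^{-\frac{11}4}e(T_2)\big).
\]
The choice $N_0\sim e(T_2)^{4/15}$ gives $e(T_1)\le C(T_2-T_1)^{-2}e(T_2)^{8/15}$.

Put $y_k=\log e(T-2^{-k}(T-T'))$. Then $y_k\le C'(k+1)+\frac8{15}y_{k+1}$, with $C'$ independent of $x_0$. The sequence $y_k$ is bounded, because $e(T)<\infty$. Hence $y_0\le C'\sum_{k\ge0}(k+1)(8/15)^k$, which is the required bound.
\end{proof}

\section{Ill-posedness}

We construct linear solutions that tend weakly to zero while their squares do not. Call $\Theta$ \emph{admissible} if it is continuous on $[0,\infty)\times[0,T]$ and $O(\la x\ra^{-2})$. Fix a real $g\in C_c^\infty(1,2)$ with $\|g\|_{L^2}=1$ and a real nonzero $\eta\in C_c^\infty(0,T)$. Put $p_N=Nge^{iNx}$ and $J(x)=\int_0^xg^2$.

\begin{lem}\label{packet}
Let $d_N$ be one of the following families, and let $z_N=W(d_N)$.
\begin{itemize}
\item[(a)] $d_N=(\lambda_1\re p_N,\lambda_2\re p_N''',0,0,0)$ with $\lambda_1,\lambda_2\in\R$. Put $b_\pm=\frac12(\lambda_1\pm\lambda_2)$.
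\item[(b)] The only nonzero component of $d_N$ is $h_m=N^{2(m-1)}\eta(t)\cos(\phi(N)t)$.
\end{itemize}
Then $\|d_N\|_{Y_s}\lesssim N^{s+1}$ for every $s$, and $z_N(x,\cdot)\rightharpoonup0$ in $L^2(0,T)$ for each $x>0$. For admissible $\Theta$,
\[
\lim_{N\to\infty}\int_0^T\!\!\int_0^\infty z_N^2\Theta\,dx\,dt=
\begin{cases}
\frac16\int_0^\infty\big(b_+^2J+b_-^2(2-J)\big)\Theta(x,0)\,dx&\text{in case (a)},\\[3pt]
\frac1{18}\int_0^T\!\int_0^\infty\eta^2\Theta\,dx\,dt&\text{in case (b)}.
\end{cases}
\]
\end{lem}

\begin{proof}
The bound on $d_N$ is clear on the Fourier side. By Lemma \ref{lin}, $z_N$ is bounded in $Z_1$. Below, $o(1)$ denotes a term that is bounded in $L^\infty_xL^2_t$ and tends to $0$ in $L^2(0,T)$ for each fixed $x$. By dominated convergence such terms do not affect the limits.

(a) We have $\|p_N'''+i\phi(D)p_N\|_{H^{-4}}\to0$, and $\widehat p_N$ is negligible outside $|\xi-N|\le N/2$. Put $\sigma=\phi'(N)t$. By \eqref{kato}, the free wave on $\R$ with the given initial data equals
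\[
N\re\sum_\pm b_\pm e^{i(Nx\mp t\phi(N))}g_N^\pm(x,\sigma)+o(1),
\]
where
\[
g_N^\pm(x,\sigma)=\frac1{2\pi}\int_{|\xi|\le N/2}\exp\Big(ix\xi\mp i\sigma\frac{\phi(N+\xi)-\phi(N)}{\phi'(N)}\Big)\widehat g(\xi)\,d\xi .
\]
For fixed $x$, $g_N^\pm\to g(x\mp\sigma)$ pointwise. By Plancherel's theorem, $\|g_N^\pm\|_{L^2_\sigma(\R)}\to1$. So the convergence holds in $L^2_\sigma$. After odd reflection we obtain, for $x,t>0$,
\[
z_N=N\big(b_+g(x-\sigma)-b_-g(\sigma-x)\big)\cos(Nx-t\phi(N))+Nb_-g(x+\sigma)\cos(Nx+t\phi(N))+o(1).
\]
This tends weakly to zero. Square it, change variables from $t$ to $\sigma$, and note that $N^2/\phi'(N)\to\frac13$. The oscillating terms disappear by the Riemann--Lebesgue lemma in $(x,\sigma)$. The functions $g(x-\sigma)$ and $g(\sigma-x)$ have disjoint supports. The integrals of $g(x-\sigma)^2$, $g(\sigma-x)^2$ and $g(x+\sigma)^2$ over $\sigma>0$ are $J(x)$, $1$ and $1-J(x)$. This gives the limit.

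(b) In \eqref{bdr}, the function $\widetilde h_m$ is negligible except on the two segments $|\rho\mp i\phi(N)|\le N$. There the imaginary root is $\mp iN+O(N^{-1})$, and the other two roots contribute $o(1)$ for $x>0$. By \eqref{cj} and Plancherel's theorem,
\[
z_N=\tfrac13(-1)^{m-1}\eta(t)\cos(\phi(N)t-Nx)+o(1).
\]
The claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ill}]
(i) Choose $\zeta_0\in C_c^\infty(\R^+)$ with $\zeta_0'=1$ on $[1,2]$. Take $d_N$ from case (a) with $\lambda_1=\lambda_2=1$, so that $b_+=1$ and $b_-=0$. Let $A\ge1+\|d\|_{Y_{-1}}$ and $T=(\eps_0/A)^{6/5}$, where $\eps_0>0$ is a small constant independent of $A$ and $N$.

By Theorem \ref{main}, the solution $u$ with data $d+Ad_N$ exists on $[0,T]$. With $z=W(d)+Az_N$, the bound \eqref{ball} gives
\[
\|z\|_{Z_T}\lesssim A,\qquad\|u-z\|_{Z_T}\lesssim\eps_0A .
\]
By \eqref{inteq},
\[
\la u(T),\zeta_0\ra=\la z(T)+\K_0(h_1^2)(T),\zeta_0\ra+\int_0^T\!\!\int_0^\infty u^2\Theta\,dx\,dt,\qquad\Theta(t)=-S(T-t)\partial_x^2\zeta_0^o .
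\]
For $x>0$ we have $|\Theta|\lesssim T\la x\ra^{-2}$ and $\Theta(x,0)=-T\zeta_0''+O(T^3\la x\ra^{-2})$. Replacing $u^2$ by $z^2$ therefore costs $O(\eps_0A^2T)$. Also $\la z_N(T),\zeta_0\ra\to0$ and $-\int J\zeta_0''=\int g^2\zeta_0'=1$. Lemma \ref{packet} now gives
\[
\liminf_{N\to\infty}\,\la u(T),\zeta_0\ra\ge A^2T\big(\tfrac16-C\eps_0-CT^2\big)-C(d)\ge\tfrac1{12}\eps_0^{6/5}A^{4/5}-C(d).
\]
Choose $A$ large, and then $N$ large. Since $s<-1$, the functions $\varphi_1=A\re p_N$ and $\psi_1=A\re p_N'$ have the required properties.

(ii) For $\varphi$ or $\psi$, use case (a) with $(\lambda_1,\lambda_2)=(1,0)$ or $(0,1)$. For $h_m$, use case (b). By Lemma \ref{packet}, $z_N^2$ tends to $dx\otimes\nu$, where $\nu=\frac1{12}\delta_{t=0}$ in case (a) and $\nu=\frac1{18}\eta^2dt$ in case (b). Let $h_{1,N}$ be the Dirichlet datum of $d_N$. Then $h_{1,N}^2$ tends weakly to $\nu_1=\frac12\eta^2dt$ in case (b) with $m=1$, and to $\nu_1=0$ otherwise. In every case $\nu_1\ne\nu$.

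Since $\partial_x^2\operatorname{sgn}x=2\delta'$, we have in the sense of distributions
\[
\K_0(h_{1,N}^2)+\K(z_N^2)\longrightarrow v_*:=2\int_{[0,t]}S(t-t')\delta'\,d(\nu_1-\nu)(t').
\]
Extended by zero to $t<0$, the function $v_*$ is continuous and odd in $x$, and $Lv_*=2\delta'\otimes(\nu_1-\nu)\ne0$ in $t<T$. So $\la v_*,\zeta\ra\ne0$ for some $\zeta\in C_c^\infty(\R^+\times(0,T))$.

For small $\eps$, the solution $u_N$ with data $\eps d_N$ exists on $[0,T]$. By \eqref{ball} and \eqref{d1},
\[
u_N=\eps z_N+\eps^2\big(\K_0(h_{1,N}^2)+\K(z_N^2)\big)+O(\eps^3)\qquad\text{in }Z_T,
\]
uniformly in $N$. Hence $\liminf_N|\la u_N,\zeta\ra|\ge\eps^2|\la v_*,\zeta\ra|-C\eps^3>0$ for a fixed small $\eps$, although $\eps d_N\to0$ in $Y_s$.
\end{proof}

\end{document}
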